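# Greedy algorithms for integration: kernel herding with the Gaussian kernel has the Monte Carlo exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many statistical computations, a probability distribution has to be replaced by a small set of points. Kernel herding chooses these points one at a time by a greedy rule. It was proposed as a way to obtain an integration error of order $n^{-1}$, against $n^{-1/2}$ for random sampling. For the Gaussian kernel, the true rate has been an open question. This paper shows that the worst-case rate is $n^{-1/2}$, up to a logarithmic factor, in every dimension. The lower bound holds for targets whose densities are smooth and positive, with polylogarithmic bounds. It also holds along a subsequence for one explicit target. For a large class of infinitely differentiable kernels, the exponent is exactly $1/2$ for a generic target. The results cover greedy minimization of the maximum mean discrepancy and the Frank–Wolfe algorithm with its usual step size.

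## 1. Introduction

This paper is concerned with the accuracy of greedy algorithms for numerical integration. A target distribution is given, and points are selected so that their empirical distribution integrates well every function in the unit ball of a reproducing kernel Hilbert space (RKHS). The problem arises in data compression, in the thinning of simulation output and in filtering (e.g., Lacoste-Julien, Lindsten and Bach [8]).

The best known algorithm of this kind is kernel herding (Welling [14], Chen, Welling and Smola [2]). Chen, Welling and Smola derived the rate $n^{-1}$ under an interiority condition, and illustrated the method with the Gaussian kernel. Bach, Lacoste-Julien and Obozinski [1] identified herding as a Frank–Wolfe algorithm. They also showed that the interiority condition fails for continuous kernels on compact sets when the RKHS has infinite dimension. This leaves the guarantee $n^{-1/2}$, which random sampling already achieves.

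Experiments have suggested that herding is faster than this guarantee, but the general bound has not been improved (see Pronzato [9], Tsuji and Tanaka [13], Dwivedi and Mackey [4]). The question is sharpest for the Gaussian kernel. There, equal-weight rules with error $n^{-1}$, up to logarithms, exist for every compactly supported target, and can be computed by kernel thinning [4].

Here it is shown that, for the Gaussian kernel, the guarantee $n^{-1/2}$ cannot be improved by any power of $n$. This holds for every starting value and every way of breaking ties.

The approach has a parallel in the study of greedy regression in Sancetta [11]. There, the complexity of the boosting estimator is shown to grow only like $m^{1/2}$ in the number $m$ of iterations. In consequence, a discrete design can be exchanged for a population distribution for many iterations ([11], Lemma 8 and Theorem 2). That paper does not consider integration, and it uses the exchange to prove consistency. Here a similar exchange is used to prove a lower bound. The herding residual also has norm $O(m^{1/2})$. Hence, if a grid is within distance $\eta$ of a continuous distribution, the residual cannot distinguish the two for about $\eta^{-2}$ iterations. During that time the error stays near $\eta$.

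The rest of this section gives the setup and the conditions. Section 2 compares the results with the literature, states them, reviews the algorithms and discusses examples. Section 3 contains the proofs.

### 1.1. Integration setup

Let $K:=[-1,1]^d$. Let $\phi$ be a real continuous positive definite function on $\mathbb R^d$ with $\phi(0)=1$, and write $k_x:=\phi(\cdot-x)$. Denote by $\mathcal H$ the corresponding RKHS on $\mathbb R^d$, with norm $\|\cdot\|$. Then $u(x)=\langle u,k_x\rangle$ and $|u(x)|\le\|u\|$.

A *target* is a probability measure $P$ on $K$. Write $Pu:=\int u\,dP$ and $\mu:=\int k_x\,dP(x)$, so that $Pu=\langle u,\mu\rangle$. The points are sought in a set $\mathcal X$ with $K\subseteq\mathcal X\subseteq\mathbb R^d$.

Fix $\kappa\ge0$, and let $a_0:=1$ and $a_j:=j^\kappa$ for $j\ge1$. Given $R_0\in\mathcal H$ and points $x_1,x_2,\ldots$ in $\mathcal X$, define the residual and the quadrature rule by
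$$
R_m:=\frac1{a_m}\Big(R_0+\sum_{j=1}^m a_j(\mu-k_{x_j})\Big),\qquad 
P_m:=\frac{\sum_{j=1}^m a_j\delta_{x_j}}{\sum_{j=1}^m a_j}.
$$
For $\varepsilon\in[0,1]$, the points form an *$\varepsilon$-run* if, at each step,
$$
R_{m-1}(x_m)\ge\sup_{\mathcal X}R_{m-1}-\varepsilon. \tag{1}
$$
The run is *exact* if $\varepsilon=0$. Kernel herding is the case $\kappa=0$ (see Section 2.3).

Throughout, $|\cdot|$ and $|\cdot|_\infty$ are the Euclidean and maximum norms, and $|D^2u|$ is the operator norm of the Hessian. The symbol $\lesssim$ hides constants that depend only on $d$, $\phi$ and $\kappa$, unless stated otherwise.

### 1.2. Objective

The maximum mean discrepancy between two probability measures is
$$
D(P,Q):=\sup_{\|u\|\le1}|Pu-Qu|.
$$
The quantity of interest is $\operatorname{error}(n):=D(P_n,P)$. Every $\varepsilon$-run satisfies the standard bound
$$
\operatorname{error}(n)\lesssim n^{-1/2}\qquad\text{for } n\ge\|R_0\|^2. \tag{2}
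$$
The objective is to decide whether smoothness of the kernel improves the exponent in (2).

### 1.3. Conditions

**Condition 1.** $\phi(x)=\exp\{-|x|^2/(2\sigma^2)\}$ for some $\sigma>0$.

**Condition 2.** $\phi(x)=\int\cos(\xi\cdot x)s(\xi)\,d\xi$, where $s$ is an even probability density. The density is bounded away from zero near the origin, and $\int|\xi|^{4M}s(\xi)\,d\xi<\infty$ for a given integer $M\ge1$.

The Gaussian and inverse multiquadric kernels satisfy Condition 2 for every $M$. The Matérn kernel with smoothness parameter $\nu$ satisfies it for $M<\nu/2$.

## 2. Algorithms

### 2.1. Comparison with existing results

Table 1 lists results on $\operatorname{error}(n)$ for the algorithms considered here.

**Table 1.** Known and new rates

| Kernel and target | Rate | Source |
|---|---|---|
| Any bounded kernel, any target | $O(n^{-1/2})$ | [1] |
| Finite-dimensional RKHS, interiority condition | $O(n^{-1})$ | [1], [2] |
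| Bernoulli kernel on the circle, uniform target | $n^{-1}$ up to logarithms | [15], [3] |
| Specially constructed kernel, target and starting value | not $O(n^{-1})$ | [5] |
| Gaussian kernel, smooth target depending on $n$ | $\ge n^{-1/2}(\ln n)^{-2d-14}$ | Theorem 1 |
| Gaussian kernel, one explicit target | $\ge n^{-1/2}(\ln n)^{-2d-12}$ infinitely often | Theorem 2 |
| Condition 2 for all $M$, generic target | exponent exactly $1/2$ | Corollary 2 |

The fast rates of Wirth, Kerdreux and Pokutta [15] and Denktaş [3] concern a kernel that is not differentiable on the diagonal.

The closest negative result is Theorem 6 in Grünewälder [5]. It constructs a continuous kernel, a target with full support and a starting value for which the rate $n^{-1}$ fails. The results below apply to standard kernels and arbitrary starting values, and they identify the exponent.

The usual lower bound for Frank–Wolfe methods (Jaggi [6]) uses a target that no sparse convex combination approximates well. Such an argument cannot work for the Gaussian kernel in fixed dimension, because good rules always exist (Remark 1). The loss is due to the greedy rule itself.

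### 2.2. Statement of results

#### 2.2.1. The Gaussian kernel

**Theorem 1.** *Suppose Condition 1. For every sufficiently large $n$ there is a target with an infinitely differentiable density $p$ on $K$ such that*
$$
p\ge(\ln n)^{-2d-16},\qquad |\partial^\alpha p|\le C_\alpha(\ln n)^{(d+8)(d+|\alpha|)}\quad\text{for all }\alpha,
$$
*with $C_\alpha$ independent of $n$, and with the following property. Every $\varepsilon$-run with $\varepsilon\le(\ln n)^{-d-6}$ satisfies*
$$
\operatorname{error}(m)\ge n^{-1/2}(\ln n)^{-2d-14}
$$
*whenever $\max\{8(\kappa+1),\|R_0\|^2\}\le m\le n$.*

Together with (2), this gives the worst-case rate.

**Corollary 1.** *Suppose Condition 1 and $\mathcal X=K$. Consider exact runs with $\|R_0\|\le1$ and any rule for breaking ties. For all sufficiently large $n$,*
$$
n^{-1/2}(\ln n)^{-2d-14}\le\sup_P\operatorname{error}(n)\lesssim n^{-1/2}.
$$

Theorem 1 also excludes every bound $Cn^{-1/2-a}$, $a>0$, in which $C$ depends polynomially on $1/\min p$ and on the suprema of $p$ and finitely many of its derivatives.

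The target can be made independent of $n$. Let $T_M$ be the Chebyshev polynomial of degree $M$. Let $\mathcal G_M\subset K$ be the grid of the $M^d$ points whose coordinates are zeros of $T_M$, and let $\Lambda_M$ be the uniform distribution on $\mathcal G_M$. Throughout, $\theta:=1/(16d)$.

**Theorem 2.** *Suppose Condition 1. Let $M_j:=3^{j!}$, $b:=(\sqrt3/2,0,\ldots,0)$ and*
$$
P:=q\,\delta_0+\theta\,\delta_b+\sum_{j\ge d+2}M_j^{-1}\Lambda_{M_j},
$$
*where $q$ makes the total mass one. Then $P$ has support $K$. For every $R_0\in\mathcal H$, every exact run satisfies*
$$
\operatorname{error}(n)\ge n^{-1/2}(\ln n)^{-2d-12}
$$
*for infinitely many $n$.*

#### 2.2.2. Other kernels and generic targets

Give the set of targets the topology of weak convergence, which makes it a compact metric space. A subset is *residual* if it contains a countable intersection of dense open sets.

**Theorem 3.** *Under Condition 2, there is a residual set of targets for which every exact run, from any $R_0\in\mathcal H$, satisfies*
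$$
\limsup_{n\to\infty}n^{a}\operatorname{error}(n)=\infty\qquad\text{for all } a>\frac12+\frac1{4M+2}.
$$

For the Matérn kernel with $\nu=5/2$, the generic exponent is therefore at most $2/3$. Intersecting the residual sets over $M$ and using (2) gives the following.

**Corollary 2.** *If Condition 2 holds for every $M$, then for a residual set of targets every exact run satisfies*
$$
\limsup_{n\to\infty}\frac{\ln\operatorname{error}(n)}{\ln n}=-\frac12.
$$

### 2.3. Review of the algorithms

#### 2.3.1. Kernel herding

Herding maximizes $R_{m-1}$ and then sets $R_m=R_{m-1}+\mu-k_{x_m}$. This is (1) with $\kappa=0$. For $R_0=0$ it is the Frank–Wolfe algorithm with step size $1/m$ (see [1]).

#### 2.3.2. Greedy minimization of the discrepancy

Here $x_m$ minimizes $D(P_m,P)$, with equal weights and with the earlier points held fixed. Since $\|k_x\|=1$, the new point maximizes $m\mu-\sum_{j<m}k_{x_j}$. This is (1) with $\kappa=0$ and $R_0=\mu$, and it is the version in [2].

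#### 2.3.3. The Frank–Wolfe algorithm

With step size $2/(1+m)$, as in [11], the weight of $x_j$ in the $m$th iterate is proportional to $j$. This is (1) with $\kappa=1$ and $R_0=0$.

### 2.4. Discussion

#### 2.4.1. Why the algorithms stall

Consider exact herding. At an interior maximizer, $\nabla R_{m-1}(x_m)=0$, and hence $\nabla R_m(x_m)=\nabla\mu(x_m)$. If this gradient is not small, the next maximizer can be close to $x_m$ only when the residual has large curvature. However, a target with most of its mass near one point requires many pairs of consecutive points to be close.

A small amount of mass on $\mathcal G_M$ prevents the curvature from growing. The function $\sup_{\mathcal X}R_m-R_m$ is nonnegative, and its $P$-integral is bounded on average over $m$. The grid controls nonnegative polynomials of degree less than $2M$. The components of higher degree remain negligible for a long time, because $\|R_m\|\lesssim m^{1/2}$.

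On the other hand, the nonnegative polynomial $T_M^2$ has degree exactly $2M$ and vanishes on the grid. It provides a test function that detects the misplaced points.

This property of Gauss quadrature is classical. Gauss rules and squared node polynomials are also used for integration with the Gaussian kernel by Karvonen, Oates and Girolami [7].

#### 2.4.2. Examples

**Example 1 (Compression of a data set).** In the proof of Theorem 1, replace the bumps by atoms, and replace the uniform component by the uniform distribution on a grid of mesh $1/n$. The target is then an empirical distribution with repeated observations, and Lemma 6 still applies to it.

Suppose that the search is restricted to the data points and that $\|R_0\|\le1$. Lemma 1 only needs the search set to contain the support of $P$. Hence $R_m$ has Lipschitz constant $O(n^{1/2})$ for $m\le n$, and the first $n$ points form an $O(n^{-1/2})$-run on $K$. The lower bound of Theorem 1 follows.

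**Example 2 (Uniform target).** Let $d=1$, and let $\Phi$ be the quantile function of the target in Theorem 2. It maps $[0,1]$ continuously onto $K$, because the target has full support.

Consider the continuous kernel $\phi(\Phi(s)-\Phi(t))$ and the uniform target on $[0,1]$. For each algorithm in Section 2.3, $\Phi$ maps the selected points to an exact run for the target in Theorem 2, and the errors coincide. Hence the same lower bound holds.

#### 2.4.3. Scope of the results

The powers of $\ln n$ have not been optimized, and the bounds are asymptotic. The smooth target in Theorem 1 depends on $n$, while the fixed target in Theorem 2 has atoms. The rate of the Gaussian kernel for a fixed smooth density is not determined here. Algorithms that use a line search or re-estimate the weights are not covered.

## 3. Proofs

For $u\in\mathcal H$, define the gap
$$
g(u):=\sup_{\mathcal X}u-Pu\ge0.
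$$
It is subadditive and positively homogeneous. For a function $W$, let $|W|_{C^2}$ be the largest supremum on $K$ of the absolute values of $W$ and its derivatives of order at most two.

### 3.1. Size of the residuals

The first lemma is the standard recursion for these algorithms.

**Lemma 1.** *For every $\varepsilon$-run,*
$$
\|R_n\|^2+2^{1-\kappa}\sum_{m=1}^ng(R_{m-1})\le\|R_0\|^2+6n.
$$

**Proof.** Write $R_m=\lambda_mR_{m-1}+\mu-k_{x_m}$, where $\lambda_m:=a_{m-1}/a_m\in[2^{-\kappa},1]$. By (1),
$$
\langle R_{m-1},\mu-k_{x_m}\rangle\le-g(R_{m-1})+\varepsilon.
$$
Also $\|\mu-k_{x_m}\|\le2$. Hence $\|R_m\|^2\le\|R_{m-1}\|^2-2^{1-\kappa}g(R_{m-1})+6$. Sum over $m$. $\square$

Note that
$$
\operatorname{error}(m)=\frac{\|a_mR_m-R_0\|}{\sum_{j=1}^ma_j},\qquad \frac{ma_m}{\kappa+1}\le\sum_{j=1}^ma_j\le ma_m.
$$
With Lemma 1, this gives (2). It also gives
$$
\|R_m\|\le\|R_0\|+m\operatorname{error}(m). \tag{3}
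$$

Let $\Gamma:=28(\kappa+1)2^\kappa$.

**Lemma 2.** *Consider an $\varepsilon$-run, an integer $\tau\ge1$ and $n\ge\max\{8\tau(\kappa+1),\|R_0\|^2\}$. Suppose that $P_n(B)\ge1-1/(2\tau+2)$. Then there is $m$ with $n/8<m\le n-\tau$ such that*
$$
x_m,\ldots,x_{m+\tau}\in B\qquad\text{and}\qquad g(R_{m-1})\le\Gamma.
$$

**Proof.** Give the index $m\in\{1,\ldots,n\}$ the weight $a_m/\sum_{j=1}^na_j$. These weights are nondecreasing and at most $(\kappa+1)/n$.

For each $i\in\{0,\ldots,\tau\}$, monotonicity shows that the indices $m\le n-\tau$ with $x_{m+i}\notin B$ have total weight at most $P_n(B^c)$. The union over $i$ therefore has weight at most $1/2$.

The indices $m\le n/8$ have weight at most $1/8$, and so do the indices $m>n-\tau$. By Lemma 1, at most $7\cdot2^{\kappa-1}n/\Gamma$ indices have $g(R_{m-1})>\Gamma$, and their weight is at most $1/8$. The excluded indices have total weight at most $7/8$. $\square$

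### 3.2. Separation of the selected points

Under either condition, $\phi$ has bounded derivatives up to order two, $\nabla\phi(0)=0$, and the elements of $\mathcal H$ are twice continuously differentiable.

**Lemma 3.** *For $\tau\ge1$ and $\gamma>0$ there is $c_0=c_0(\tau,\gamma,\phi)>0$ with the following property. Consider an $\varepsilon$-run and indices $m<m'\le m+\tau$, and put*
$$
h:=\sum_{j=m}^{m'-1}\frac{a_j}{a_{m'-1}}(\mu-k_{x_j}).
$$
*Suppose that $|\nabla h(x_m)|\ge\gamma$. Suppose also that, for some $A\ge1$, the closed ball of radius $1/A$ about $x_m$ lies in $\mathcal X$, and $|D^2R_{m-1}|\le A$ on that ball. Then*
$$
|x_{m'}-x_m|+\varepsilon\ge c_0/A.
$$

**Proof.** Write $x:=x_m$, $y:=x_{m'}$ and $V:=\sup_{\mathcal X}R_{m-1}-R_{m-1}$. There is $L\ge1$, depending only on $\tau$ and $\phi$, that bounds $|\nabla h|$ and $|D^2h|$ everywhere. Let $e$ be the unit vector in the direction of $\nabla h(x)$, and let $t:=\gamma/(4LA)\le1/A$.

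Since $V\ge0$ on $\mathcal X$ and $V(x)\le\varepsilon$,
$$
V(x+te)\le V(x+te)+V(x-te)\le2\varepsilon+At^2.
$$
Now $R_{m'-1}=\lambda R_{m-1}+h$ for some $\lambda\in(0,1]$. Comparing $y$ with $x+te$ in (1) gives
$$
h(x+te)-h(y)\le\lambda V(x+te)-\lambda V(y)+\varepsilon\le3\varepsilon+At^2.
$$
The left-hand side is at least $\gamma t-Lt^2-L|x-y|$. Moreover, $(A+L)t\le2LAt=\gamma/2$. Hence
$$
L|x-y|+3\varepsilon\ge\frac{\gamma t}2=\frac{\gamma^2}{8LA}.\qquad\square
$$

### 3.3. Inequalities for polynomials

The following facts are standard (e.g., Rivlin [10]). On $[-1,1]$, one has $|T_r|\le1$, $|T_r'|\le r^2$ and $|T_r''|\le r^4$. The average of $T_r$ over the zeros of $T_M$ vanishes for $0<r<2M$.

**Lemma 4.** *Let $W$ be a polynomial of degree less than $2M$ in each variable, with $W\ge0$ on $K$. Then $|W|_{C^2}\lesssim M^{d+4}\Lambda_MW$.*

**Proof.** Write $W=\sum_r c_rT_r$, where $r\in\{0,\ldots,2M-1\}^d$ and $T_r(x):=\prod_iT_{r_i}(x_i)$. Let $Q$ be the product arcsine distribution on $K$. Then $\Lambda_MW=c_0=QW$. By orthogonality and nonnegativity,
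$$
|c_r|\le2^d|Q(WT_r)|\le2^dQW.
$$
There are $(2M)^d$ terms, and each satisfies $|T_r|_{C^2}\le(2M)^4$. $\square$

Under Condition 1, the functions $\phi(x)x^\alpha/(\sigma^{|\alpha|}\sqrt{\alpha!})$, $\alpha\in\mathbb N_0^d$, form an orthonormal basis of $\mathcal H$ (Steinwart, Hush and Scovel [12]). Define
$$
\eta_r:=(2\sigma)^{-r}(r!)^{-1/2}.
$$
Then
$$
\eta_{r+j}\le\eta_r\eta_j,\qquad\sum_{j\ge0}(1+j)^4\eta_j<\infty. \tag{4}
$$
The same quantity $\eta_{2M}$ appears in both parts of the next lemma. This is why only logarithmic factors are lost in the theorems.

**Lemma 5.** *Suppose Condition 1.*

1. *Let $u\in\mathcal H$, let $S$ be a number with $|S|\le\|u\|$, and put $W:=(S-u)/\phi$. There is a polynomial $W_M$, of degree less than $2M$ in each variable, such that*
$$
\sup_K|W-W_M|\lesssim\eta_{2M}\|u\|,\qquad|W-W_M|_{C^2}\lesssim M^4\eta_{2M}\|u\|.
$$
2. *If $q$ is a univariate polynomial of degree at most $2M$ and $f(x):=q(x_i)\phi(x)$, then*
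$$
\|f\|\lesssim\eta_{2M}^{-1}\sup_{[-1,1]}|q|.
$$

**Proof.** For part 1, use the basis, the power series of $1/\phi$ and the inequality $\sqrt{(2j)!}\le2^jj!$ to write
$$
W(x)=\sum_\alpha c_\alpha\frac{x^\alpha}{\sigma^{|\alpha|}\sqrt{\alpha!}},\qquad|c_\alpha|\le2\|u\|.
$$
In the Chebyshev expansion of $t^{r+2j}$, the coefficient of $T_r$ lies between $0$ and $2^{1-r-2j}\binom{r+2j}j$. Also,
$$
\frac{(r+2j)!\,r!}{((r+j)!)^2}=\prod_{l=1}^j\frac{r+j+l}{r+l}\le\binom{2j}j\le4^j.
$$
Hence
$$
\sum_{j\ge0}\frac{2^{1-r-2j}\binom{r+2j}j}{\sigma^{r+2j}\sqrt{(r+2j)!}}
\le2\eta_r\sum_{j\ge0}\frac{(2\sigma^2)^{-j}}{j!}\lesssim\eta_r.
$$
Therefore the coefficient of $\prod_iT_{r_i}(x_i)$ in $W$ is $O(\|u\|\prod_i\eta_{r_i})$. Let $W_M$ be the sum of the terms with all $r_i<2M$. Both bounds follow from (4) and the bounds on the derivatives of $T_r$.

For part 2, the coefficient of $t^{r-2j}$ in $T_r$ is at most $2^{r-2j}\binom{r-j}j$ in absolute value. Since $((r-j)!)^2\le r!\,(r-2j)!$,
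$$
\|T_r(x_i)\phi\|\le\sum_{j\le r/2}(2\sigma)^{r-2j}\frac{(r-j)!}{j!\sqrt{(r-2j)!}}\le\frac{e^{1/(4\sigma^2)}}{\eta_r}.
$$
The Chebyshev coefficients of $q$ are at most $2\sup_{[-1,1]}|q|$ in absolute value. Finally, (4) gives
$$
\sum_{r\le2M}\eta_r^{-1}\le\eta_{2M}^{-1}\sum_{j\ge0}\eta_j.\qquad\square
$$

### 3.4. Lower bound for targets close to the grid

Suppose Condition 1, and let $M$ be odd, so that $0\in\mathcal G_M$. Define
$$
\rho:=M^{-d-6},\qquad w:=M^{-d-8},\qquad\gamma_0:=\frac{\theta}{2\sigma^2}e^{-1/(2\sigma^2)}.
$$
Call a target *$M$-adapted* if

- (a) $P\{|x|_\infty\le w\}\ge1-2\theta$;
- (b) $P\{|x-z|_\infty\le w\}\ge M^{-d-1}$ for every $z\in\mathcal G_M$;
- (c) $P\{\min_{z\in\mathcal G_M}|x-z|_\infty>w\}\le w^2$;
- (d) $|\nabla\mu(0)|\ge\gamma_0$.

**Lemma 6.** *There are $c>0$ and $M_*$, depending only on $d,\sigma,\kappa$, such that the following holds for odd $M\ge M_*$. If $P$ is $M$-adapted and $\varepsilon\le\rho$, then every $\varepsilon$-run satisfies*
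$$
\operatorname{error}(n)\ge c\rho^2\eta_{2M}
\qquad\text{whenever }\max\{8(\kappa+1),\|R_0\|^2\}\le n\le\eta_{2M}^{-2}.
$$

**Proof.** Write $\eta:=\eta_{2M}$.

*Step 1: the gap controls the curvature.* The claim is that, for all $u\in\mathcal H$,
$$
\sup_K|D^2u|\lesssim M^{d+5}\big(g(u)+\eta\|u\|\big). \tag{5}
$$
Let $V:=\sup_{\mathcal X}u-u$ and $W:=V/\phi$. On $K$, $0\le W\lesssim V$, and $PV=g(u)$.

Take $W_M$ from Lemma 5. Put $\widetilde W:=W_M+C\eta\|u\|$, with $C$ large enough that $\widetilde W\ge0$ on $K$. Then $P\widetilde W\lesssim g(u)+\eta\|u\|$.

By Lemma 4, if $x\in K$ and $|x-z|_\infty\le w$, then
$$
\widetilde W(x)\ge\widetilde W(z)-O(M^{-4})\Lambda_M\widetilde W.
$$
The boxes in (b) are disjoint, because the zeros of $T_M$ are at least $M^{-2}$ apart. Since $\widetilde W\ge0$, summing over the boxes gives
$$
P\widetilde W\ge M^{-1}\big(1-O(M^{-4})\big)\Lambda_M\widetilde W.
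$$
For large $M$, Lemmas 4 and 5 then give $|W|_{C^2}\lesssim M^{d+5}(g(u)+\eta\|u\|)$. As $V=\phi W$, (5) follows.

*Step 2: a small error forces concentration.* For $i=1,\ldots,d$, let
$$
f_i(x):=\Big(\frac{T_M(x_i)}{Mx_i}\Big)^2\Big(1-\frac{x_i^2}{\rho^2}\Big)\phi(x),
$$
where $x_i$ denotes the $i$th coordinate of $x$. Since $M$ is odd, the factor multiplying $\phi$ is a polynomial of degree $2M$. Moreover,
$$
|T_M(\sin t)|=|\sin Mt|\le M|\sin t|.
$$
It follows that $f_i\le\mathbf 1\{|x_i|\le\rho\}$ on $\mathbb R^d$, and that the polynomial is bounded by $\rho^{-2}$ on $[-1,1]$. Lemma 5 gives $\|f_i\|\lesssim\rho^{-2}\eta^{-1}$.

On the box in (a), $f_i\ge1-o(1)$ as $M\to\infty$. On all of $K$, $f_i\ge-T_M(x_i)^2/(M\rho)^2$. By (c) and $|T_M'|\le M^2$,
$$
\int\frac{T_M(x_i)^2}{(M\rho)^2}\,dP\le\frac{M^4w^2+w^2}{(M\rho)^2}\le\frac2{M^2}.
$$
Thus $Pf_i\ge1-3\theta$ for large $M$.

Suppose that $\operatorname{error}(n)<c\rho^2\eta$, with $c$ small enough that $\|f_i\|\operatorname{error}(n)\le\theta$. Then
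$$
P_n\{|x_i|\le\rho\}\ge P_nf_i\ge1-4\theta=1-\frac1{4d}.
$$
Hence $B:=\{|x|_\infty\le\rho\}$ satisfies $P_n(B)\ge3/4$.

*Step 3: contradiction.* By Lemma 2 with $\tau=1$, there is $m<n$ such that the points $x_m$ and $x_{m+1}$ of the run lie in $B$ and $g(R_{m-1})\le\Gamma$. By Lemma 1,
$$
\eta\|R_{m-1}\|\le\eta\sqrt{7n}\le\sqrt7.
$$
Therefore (5) gives $|D^2R_{m-1}|\le A:=CM^{d+5}$ on $K$, for some constant $C$.

Apply Lemma 3 with $m'=m+1$ and $h=\mu-k_{x_m}$. For large $M$, the ball of radius $1/A$ about $x_m$ lies in $K$. Also $\nabla h(x_m)=\nabla\mu(x_m)$, which has norm at least $\gamma_0/2$ by (d). Thus
$$
(2\sqrt d+1)M^{-d-6}\ge|x_{m+1}-x_m|+\varepsilon\gtrsim M^{-d-5}.
$$
This is false for large $M$. $\square$

### 3.5. Proof of Theorems 1 and 2

Under Condition 1,
$$
\nabla\mu(0)=\sigma^{-2}\int x\phi(x)\,dP(x). \tag{6}
$$

**Proof of Theorem 1.** Let $M$ be the smallest positive odd integer with $\eta_{2M}\le n^{-1/2}$. Then $M\to\infty$ with $n$, and $\eta_{2M-4}>n^{-1/2}$. Hence
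$$
M\ln M\lesssim\ln n,\qquad\eta_{2M}\gtrsim M^{-2}n^{-1/2}.
$$
In particular, $M=o(\ln n)$.

Fix a smooth probability density $\chi$ supported in $K$, and let $\chi_z:=w^{-d}\chi((\cdot-z)/w)$. For $z\in\mathcal G_M$ and large $M$, $\chi_z$ is supported in $K$. Let $z_+:=(\cos(\pi/(2M)),0,\ldots,0)\in\mathcal G_M$. On $K$, define the density
$$
p:=(1-\theta-M^{-1}-w^2)\chi_0+\theta\chi_{z_+}+M^{-d-1}\sum_{z\in\mathcal G_M}\chi_z+2^{-d}w^2.
$$
The stated bounds on $p$ follow from $w=M^{-d-8}$ and $M=o(\ln n)$.

Properties (a)–(c) hold by construction for large $M$. By (6), $|\nabla\mu(0)|\to2\gamma_0$, so (d) holds too. Moreover, $\varepsilon\le(\ln n)^{-d-6}\le\rho$ and $n\le\eta_{2M}^{-2}$. For $m$ in the stated range, Lemma 6 gives
$$
\operatorname{error}(m)\gtrsim M^{-2d-14}n^{-1/2}.
$$
The constant is absorbed because $M=o(\ln n)$. $\square$

**Proof of Theorem 2.** If $M'$ is an odd multiple of $M$, then $\mathcal G_M\subseteq\mathcal G_{M'}$. Hence the grids $\mathcal G_{M_j}$ are nested and contain $0$ and $b$. Their union is dense in $K$, so $P$ has full support.

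The target is $M_j$-adapted for all large $j$:

- Property (a) follows from $\sum_{i\ge d+2}M_i^{-1}\le\theta$.
- Property (b) is provided by the term $M_j^{-1}\Lambda_{M_j}$.
- For (c), the mass outside $\mathcal G_{M_j}$ is at most $2/M_{j+1}=2M_j^{-j-1}$.
- Property (d) follows from (6), because each $\Lambda_{M_i}$ is symmetric and only $\theta\delta_b$ contributes.

Apply Lemma 6 with $n=n_j:=\lfloor\eta_{2M_j}^{-2}\rfloor$. It gives $\operatorname{error}(n_j)\gtrsim M_j^{-2d-12}n_j^{-1/2}$ for large $j$. Since $M_j=o(\ln n_j)$, the result follows. $\square$

**Remark 1.** Under Condition 1, every target has an equal-weight rule with $n$ points and error $O((\ln n)^d/n)$. To see this, let $M:=\lceil\ln n\rceil$. By Carathéodory's theorem, some probability measure $Q$ on at most $(2M)^d+1$ points of $K$ agrees with $P$ on $\phi W$ for every polynomial $W$ of degree less than $2M$ in each variable. Lemma 5 with $S=0$ gives $D(P,Q)\lesssim\eta_{2M}\lesssim1/n$. Rounding the weights of $Q$ to multiples of $1/n$ adds at most $((2M)^d+1)/n$.

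### 3.6. Proof of Theorem 3

In this section Condition 2 holds and $M$ is fixed. The elements of $\mathcal H$ are the real functions
$$
u(x)=\int e^{\mathrm i\xi\cdot x}v(\xi)s(\xi)\,d\xi,\qquad \|u\|^2=\int|v|^2s<\infty.
$$
Hence their derivatives up to order $2M$ are continuous and bounded by a constant times $\|u\|$.

Let $\psi$ be the square of the Fourier transform of a smooth even probability density with sufficiently small support. Then $0\le\psi\le\psi(0)=1$. For any polynomial $q$ and any $b$, the function $q\,\psi(\cdot-b)$ has a bounded Fourier transform, supported where $s$ is bounded away from zero. It therefore belongs to $\mathcal H$. For fixed $b$ and bounded degree, its norm is at most a constant times the largest absolute coefficient of $q$.

Consider a target $P^\circ=\sum_{j=1}^Np_j\delta_{b_j}$ with all $p_j>0$, and let $\mu^\circ:=\sum_jp_jk_{b_j}$. Call it *regular* if its atoms are interior to $K$, no two atoms agree in any coordinate, and
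$$
\sum_{l=1}^t\nabla(\mu^\circ-k_{b_{j_l}})(b_{j_1})\ne0
\qquad\text{for all }1\le t\le N\text{ and all }j_1,\ldots,j_t. \tag{7}
$$

**Lemma 7.** *Regular targets are dense.*

**Proof.** Finitely supported targets are dense. Since $D^2\phi(0)$ is negative definite, $\nabla\phi(x)\ne0$ for small $x\ne0$.

Split each atom into two nearby atoms, and perturb them so that the requirements on location hold. For each $j$ there is then an $l$ with $\nabla\phi(b_j-b_l)\ne0$, while $\nabla\phi(0)=0$. Hence $\nabla\mu^\circ(b_j)$ is a nonconstant affine function of $(p_1,\ldots,p_N)$ on the simplex. It follows that (7) fails only on finitely many proper affine subsets of the simplex. $\square$

**Lemma 8.** *Let $P^\circ$ be regular. There are $c>0$ and targets $P^{(n)}\to P^\circ$ with the following property for all large $n$. Every $n^{-1}$-run of length $n$ for $P^{(n)}$ with $\|R_0\|\le n^{1/3}$ satisfies*
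$$
\max_{m\le n}m\operatorname{error}(m)\ge cn^{M/(2M+1)}.
$$

**Proof.** Constants in this proof may also depend on $P^\circ$ and $M$. Put
$$
\delta:=n^{-1/(4M+2)},\qquad\zeta:=\frac1{6(d+1)(N+1)}.
$$
Fix $z_*\in\mathcal G_M$ and let $\Phi_j(y):=b_j+\delta(y-z_*)$. For large $n$, the cubes $\Phi_j(K)$ lie in $K$. Define
$$
P=P^{(n)}:=(1-\zeta)P^\circ+\zeta\sum_{j=1}^Np_j\,\Lambda_M\circ\Phi_j^{-1}.
$$
Then $P^{(n)}\to P^\circ$ weakly, and $\mu\to\mu^\circ$ in $\mathcal H$.

*Step 1: curvature.* Let $u\in\mathcal H$ and $V:=\sup_{\mathcal X}u-u$. The function $V\circ\Phi_j$ differs from its Taylor polynomial of degree $2M-1$ by $O(\delta^{2M}\|u\|)$ in $|\cdot|_{C^2}$. Add a constant of this order to make the polynomial nonnegative on $K$, and apply Lemma 4. Since $\Lambda_M(V\circ\Phi_j)\le g(u)/(\zeta p_j)$, this gives
$$
\sup_{\Phi_j(K)}|D^2u|\le C_1\delta^{-2}\big(g(u)+\delta^{2M}\|u\|\big). \tag{8}
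$$
Let $2\gamma$ be the smallest norm of the vectors in (7), and take $c_0$ from Lemma 3 with $\tau=N$. Set
$$
A:=C_1(\Gamma+4N+2)\delta^{-2},\qquad\rho:=\frac{c_0}{4\sqrt d\,A}.
$$
Thus $\rho$ is a constant times $\delta^2$.

Suppose that the conclusion fails for a constant $c\le1$, to be chosen below. Since $\delta^{-2M}=n^{M/(2M+1)}\ge n^{1/3}$, (3) gives
$$
\|R_m\|\le2\delta^{-2M}\quad(m\le n),\qquad\operatorname{error}(n)\le c\,\delta^{2M+2}. \tag{9}
$$

*Step 2: concentration.* Fix a coordinate $i$. The $i$th coordinates of the support of $P$ form a set of $NM$ numbers. Let $\ell_{ij}$ be the Lagrange polynomial on this set that equals one at the $i$th coordinate $b_{j,i}$ of $b_j$.

Only $M-1$ of the other nodes are at distance of order $\delta$ from $b_{j,i}$, and the rest are at distance of order one. Hence the coefficients of $\ell_{ij}$ are $O(\delta^{1-M})$, and $\ell_{ij}=1+O(\delta)$ within distance $\rho$ of $b_{j,i}$. Define
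$$
F_i(x):=\sum_{j=1}^N\ell_{ij}(x_i)^2\Big(1-\frac{(x_i-b_{j,i})^2}{\rho^2}\Big)\psi(x-b_j),
\qquad U_i:=\bigcup_j\{|x_i-b_{j,i}|\le\rho\}.
$$
Then $\|F_i\|\lesssim\delta^{-2M-2}$ and $F_i\le(1+o(1))\mathbf 1_{U_i}$. Moreover, $F_i\ge0$ on the support of $P$ and $F_i(b_j)=1$, so $PF_i\ge1-\zeta$. Choose $c$ small enough that (9) gives $\|F_i\|\operatorname{error}(n)\le\zeta$ for every $i$. Then $P_n(U_i)\ge1-3\zeta$ for large $n$.

Next, fix $r>0$ smaller than a third of $\min_{i,\,j\ne l}|b_{j,i}-b_{l,i}|$, and define
$$
F_0(x):=\sum_{j=1}^N\Big(1-\frac{|x-b_j|^2}{r^2}\Big)\psi(x-b_j)\prod_{l\ne j}\frac{|x-b_l|^2}{|b_j-b_l|^2},
\qquad U_0:=\bigcup_j\{|x-b_j|\le r\}.
$$
If $r$ is small enough, $F_0\le(1+\zeta)\mathbf 1_{U_0}$. The function $F_0$ does not depend on $n$, so $P_nF_0\to P^\circ F_0=1$. Hence $P_n(U_0)\ge1-3\zeta$ for large $n$.

By the choice of $r$, the intersection of $U_0,\ldots,U_d$ is contained in $B:=\bigcup_j\{|x-b_j|_\infty\le\rho\}$. Therefore
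$$
P_n(B)\ge1-3(d+1)\zeta=1-\frac1{2N+2}.
$$

*Step 3: contradiction.* Lemma 2 with $\tau=N$ gives $N+1$ consecutive points in $B$, with indices larger than $n/8$. The residual preceding the first of them has gap at most $\Gamma$. Two of these points, say $x_m$ and $x_{m'}$ with $m<m'$, lie in the box about the same atom $b_j$.

Each iteration increases the gap by at most $4$, so $g(R_{m-1})\le\Gamma+4N$. By (8) and (9), $|D^2R_{m-1}|\le A$ on $\Phi_j(K)$. For large $n$, this cube contains the ball of radius $1/A$ about $x_m$, because $z_*$ is interior to $K$ and $\rho+1/A=O(\delta^2)$.

Let $h$ be as in Lemma 3. Its coefficients are $1+o(1)$, the points $x_m,\ldots,x_{m'-1}$ are within $o(1)$ of atoms, and $\mu\to\mu^\circ$. Hence $\nabla h(x_m)$ is within $o(1)$ of one of the vectors in (7), and its norm is at least $\gamma$. Lemma 3 gives
$$
\frac{c_0}A\le2\sqrt d\,\rho+\frac1n=\frac{c_0}{2A}+\frac1n.
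$$
This is false for large $n$, since $A=O(n^{1/(2M+1)})$. $\square$

**Proof of Theorem 3.** For each regular $P^\circ$, consider the $n$ for which Lemma 8 holds and its constant satisfies $c\ge2/\ln n$. For an integer $L\ge3$, let $O_L$ be the union, over all regular $P^\circ$ and all such $n\ge L$, of the sets
$$
\{P:D(P,P^{(n)})<1/(2n^2)\}.
$$
Since $D$ is weakly continuous, $O_L$ is open. It is dense by Lemma 7, because $P^{(n)}\to P^\circ$. Hence $\bigcap_LO_L$ is residual.

Take $P$ in this intersection and an exact run for $P$. There are arbitrarily large $n$ such that $P$ lies in one of the displayed sets and $\|R_0\|\le n^{1/3}$.

For such $n$ and $m\le n$, replacing $P$ by $P^{(n)}$ changes $R_m$ by at most $1/(2n)$ in norm. It changes $m\operatorname{error}(m)$ by at most the same amount. Thus the first $n$ points form an $n^{-1}$-run for $P^{(n)}$. By Lemma 8, there is $m\le n$ such that the error for $P$ satisfies
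$$
m\operatorname{error}(m)\ge n^{M/(2M+1)}/\ln n.
$$
As the error is at most $2$, these indices $m$ tend to infinity with $n$.

It is enough to consider $(M+1)/(2M+1)<a\le1$. Then
$$
m^a\operatorname{error}(m)\ge n^{a-1+M/(2M+1)}/\ln n\to\infty.
$$
Since $(M+1)/(2M+1)=1/2+1/(4M+2)$, the theorem follows. $\square$
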